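\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\mbin}{m_{\mathrm{bin}}}
\newcommand{\mhyp}{m_{\mathrm{hyp}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{The number of Gaussian hyperplanes needed to tessellate\\ an arbitrary subset of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
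\maketitle

\begin{abstract}
\noindent
We show that the number of independent Gaussian hyperplanes that is necessary and sufficient for a $\delta$-uniform tessellation of an arbitrary subset $S$ of the sphere is $\delta^{-3}\Gamma_\delta(S)^2$, up to absolute constants and an additive term of order at most $1/\delta$. Here $\Gamma_\delta$ is Talagrand's $\gamma_2$-functional for a distance that grows linearly below the scale $\delta$ and as a square root above it. In particular, $C\delta^{-3}w_*(S)^2$ hyperplanes always suffice, where $w_*(S)$ is the Gaussian complexity. The previous general bound had exponent $4$. We also prove that, in the worst case, no map into the Hamming cube does better than $\delta^{-3}w_*(S)^2$. Finally, we settle the conjecture of Plan and Vershynin on optimally chosen hyperplanes: its lower estimate is true and its upper estimate is false.
\end{abstract}

\section{Introduction}

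This paper is about measuring distances on the sphere by counting separating hyperplanes. We write $d(x,y)=\frac1\pi\arccos\langle x,y\rangle$ for the normalized geodesic distance on $\Sph^{n-1}$ and $d_H(a,b)=\frac1m|\{i: a_i\neq b_i\}|$ for the normalized Hamming distance on $\{-1,1\}^m$. If $G\in\R^{m\times n}$ has rows $g_1,\ldots,g_m$, then $d_H(\sign(Gx),\sign(Gy))$ is the proportion of the hyperplanes $g_i^\perp$ that separate $x$ from $y$. Here $\sign(0)=1$, and all sets below are nonempty and Borel.

\begin{definition}
Let $S\subset\Sph^{n-1}$ and $\delta>0$. A map $f:S\to\{-1,1\}^m$ is a \emph{$\delta$-binary embedding} if
$$|d_H(f(x),f(y))-d(x,y)|\le\delta\qquad\text{for all }x,y\in S.$$
A matrix $G$ \emph{induces a $\delta$-uniform tessellation of $S$} if $x\mapsto\sign(Gx)$ is a $\delta$-binary embedding.
\end{definition}

The size of a set $T\subset\R^n$ is usually measured by its Gaussian width $w(T)=\E\sup_{x\in T}\langle x,g\rangle$ or its Gaussian complexity $w_*(T)=\E\sup_{x\in T}|\langle x,g\rangle|$, where $g$ is standard Gaussian. Plan and Vershynin \cite{PV} proved that a standard Gaussian matrix with $m\ge C\delta^{-6}w_*(S)^2$ rows induces a $\delta$-uniform tessellation of any $S$ with high probability. Oymak and Recht \cite[Theorem 2.2]{OR} reduced this to $m\ge C\delta^{-4}\log(1/\delta)w_*(S)^2$. The exponent $2$ was expected to be the true one, until Dirksen and Strachan found the following counterexample.

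\begin{theorem}[{\cite[Theorem 1.4]{DS}}]\label{thm:DS}
For each sufficiently small $\delta>0$ there are $n$ and $S\subset\Sph^{n-1}$ with the following property. A standard Gaussian $G\in\R^{m\times n}$ induces a $\delta$-uniform tessellation of $S$ with probability at least $0.99$ when $m\ge C\delta^{-3}w_*(S)^2$, and with probability at most $0.01$ when $m\le c\delta^{-3}w_*(S)^2$. Here $C,c>0$ are absolute constants.
\end{theorem}

This result concerns one specially constructed set for each $\delta$, and it leaves the worst-case exponent between $3$ and $4$. Our main result identifies the threshold for every set. To state it, recall that for a pseudometric space $(T,\rho)$,
$$\gamma_2(T,\rho)=\inf\ \sup_{t\in T}\ \sum_{k\ge0}2^{k/2}\,\diam(A_k(t),\rho).$$
The infimum runs over all \emph{admissible} sequences, i.e., increasing sequences $(\mathcal A_k)$ of partitions of $T$ with $|\mathcal A_0|=1$ and $|\mathcal A_k|\le2^{2^k}$, and $A_k(t)$ is the cell of $\mathcal A_k$ containing $t$. A random hyperplane almost surely separates $x$ from $-x$, so antipodal points cause no error and should be identified. We therefore set
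$$p(x,y)=\min\{d(x,y),d(x,-y)\},\qquad \rho_\delta(x,y)=\min\big\{p(x,y),\sqrt{\delta\, p(x,y)}\big\},$$
which are both pseudometrics, and define
$$\Gamma_\delta(S)=\gamma_2(S,\rho_\delta),\qquad D=\diam(S,p),\qquad D_\delta=\max\{D,\delta\}.$$

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,C_1,c_0,c_1,c_2>0$ such that the following holds for every $S\subset\Sph^{n-1}$ and $0<\delta\le1$. Let $G\in\R^{m\times n}$ be standard Gaussian.
\begin{enumerate}
\item[(i)] If $m\ge C_1\delta^{-3}\Gamma_\delta(S)^2$, then $G$ induces a $\delta$-uniform tessellation of $S$ with probability at least $1-2\exp(-c_2\delta^2m/D_\delta)$. This is at least $0.99$ if also $m\ge C_0/D_\delta$.
\item[(ii)] If $\delta\le c_0$ and $C_0/D_\delta\le m\le c_1\delta^{-3}\Gamma_\delta(S)^2$, then $G$ induces a $\delta$-uniform tessellation of $S$ with probability at most $0.01$.
\end{enumerate}
\end{theorem}

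Very small values of $m$ have to be excluded in (ii): if $S$ consists of two orthogonal vectors and $m=2$, then the error is zero with probability $1/2$. The excluded range has length at most $C_0/\delta$. It lies below the threshold as soon as $D$ exceeds a large multiple of $\delta$, because then $\Gamma_\delta(S)^2\ge\delta D$.

Since $\rho_\delta\le d$, the majorizing measures theorem gives $\Gamma_\delta(S)\le Cw_*(S)$. Hence the sufficiency part of Theorem~\ref{thm:DS} is true for all sets.

\begin{corollary}\label{cor:universal}
There are absolute constants $C,c>0$ such that for all $S\subset\Sph^{n-1}$ and $0<\delta\le1$, a standard Gaussian matrix with
$$m\ge C\delta^{-3}w_*(S)^2$$
rows induces a $\delta$-uniform tessellation of $S$ with probability at least $1-2\exp(-c\delta^2m)$.
\end{corollary}

The necessity part of Theorem~\ref{thm:DS} can be strengthened as well. Let $\mhyp(S,\delta)$ be the least $m\geq 1$ for which some $m\times n$ matrix induces a $\delta$-uniform tessellation of $S$. Let $\mbin(S,\delta)\le\mhyp(S,\delta)$ be the least $m\geq 1$ for which $S$ has any $\delta$-binary embedding into $\{-1,1\}^m$.

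\begin{theorem}\label{thm:binary}
There is an absolute constant $c>0$ such that for all $0<\delta\le1/2000$ and $W\ge2$ there are $n$ and a finite set $S\subset\Sph^{n-1}$ with
$$w_*(S)\le W\qquad\text{and}\qquad\mbin(S,\delta)\ge c\,\delta^{-3}W^2.$$
\end{theorem}

Thus, over sets of a given Gaussian complexity, Gaussian hyperplanes are worst-case optimal among all binary embeddings. No logarithmic factor is lost.

The original conjecture of Plan and Vershynin \cite[Section 1.7]{PV}, which is not decided by Theorem~\ref{thm:DS}, concerns optimally chosen hyperplanes. It asserts that
\begin{equation}\label{eq:PV}
c\,w_*(S)^2\le\sup_{0<\delta<1}\delta^\alpha\,\mhyp(S,\delta)\le C\,w_*(S)^2
\end{equation}
with $\alpha=2$. We decide both inequalities for every exponent.

\begin{theorem}\label{thm:PV}
Let $\alpha>0$. The upper estimate in \eqref{eq:PV} holds for all $n$ and $S\subset\Sph^{n-1}$, with $C$ depending only on $\alpha$, if and only if $\alpha\ge3$. The lower estimate holds for all $n$ and $S$, with $c>0$ depending only on $\alpha$, if and only if $\alpha<3$. The same statements are true for $\mbin$.
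\end{theorem}

We do not determine $\mhyp(S,\delta)$ or $\mbin(S,\delta)$ for each individual set.

\subsection{Related work}

Uniform tessellations are used in dimension reduction and one-bit compressed sensing; see \cite{JLBB,PV,YCP}, and see \cite{CMY} for recent lower bounds on recovering approximately sparse signals. The sharpest earlier sufficient condition for general sets is \cite[Theorem 2.5]{OR}:
\begin{equation}\label{eq:OR}
m\ge C\delta^{-2}\log N(S;\varepsilon)+C\delta^{-3}w\big((S-S)\cap B_2^n(0;\varepsilon)\big)^2,\qquad \varepsilon=\frac{c\,\delta}{\sqrt{\log(1/\delta)}},
\end{equation}
where $N(S;\varepsilon)$ is the Euclidean covering number. The first term is responsible for the exponent $4$. In \cite{OR} the bound $\delta^{-4}w_*(S)^2$, without the logarithm, is also obtained using a preliminary sketching step. Bounds of order $\delta^{-3}\log(1/\delta)w_*(S)^2$ were known for weaker properties, namely local embeddings \cite[Theorem 2.4]{OR} and isomorphic embeddings by shifted hyperplanes \cite{DM}.

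Our upper bound follows the plan of \cite{OR}: control the error on a net, and then count the signs that change between a point and its neighbor in the net. The relevance of the metric $\sqrt d$ was recognized by Bilyk and Lacey \cite{BL}. They introduced the associated hemisphere Gaussian process and used its width to construct binary embeddings, not necessarily induced by hyperplanes. They also suggested that the factor $\delta^{-3}$ in front of $w_*(S)^2$ cannot be avoided. Chaining on a net was applied to structured sets in \cite[Theorem 2.6]{OR}. Bartl and Mendelson \cite{BM} obtained almost optimal bounds, in terms of the $\gamma_1$-functional, for the related empirical process indexed by halfspaces. What is new in our upper bound is that we stop the chaining at the scale $\delta$ and count sign changes at this same scale, using a weighted norm that removes the logarithm in \eqref{eq:OR}.

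For lower bounds, the idea of exploiting the hyperplanes that pass closest to a fixed point is due to Dirksen, Mendelson and Stollenwerk \cite{DMS}, and was transferred to the sphere in \cite{DS}. Both papers apply the Dvoretzky--Milman theorem to a convex body. Lemma~\ref{lem:localLower} replaces this step by a conditioning argument that needs no convexity. At larger scales we use a comparison between Gaussian and Bernoulli processes due to Talagrand \cite[Chapter 5]{Tal}.

\section{Two-scale argument}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\sim b$ if $a\lesssim b\lesssim a$. Note that $2d(x,y)\le\|x-y\|_2\le\pi d(x,y)$. In this section $G$ is standard Gaussian with rows $g_i$, and
$$\hat d(x,y)=d_H(\sign(Gx),\sign(Gy)),\qquad Z_{x,y}=\hat d(x,y)-d(x,y),\qquad \Delta(T)=\sup_{x,y\in T}|Z_{x,y}|.$$
For fixed $x$ and $y$, the variable $m\hat d(x,y)$ is binomial with parameters $m$ and $d(x,y)$, and
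\begin{equation}\label{eq:flip}
Z_{-x,y}=Z_{x,-y}=-Z_{x,y}\qquad\text{almost surely.}
\end{equation}

We use the following facts from \cite[Chapter 2]{Tal}. The functional $\gamma_2(T,\rho)$ is increasing in $T$ and $\rho$, is at least $\diam(T,\rho)$, and is bounded by a constant times Dudley's entropy integral. If $T$ is finite and its points have mutual distances at least $r$, then
\begin{equation}\label{eq:sudakov}
r\sqrt{\log|T|}\lesssim\gamma_2(T,\rho).
\end{equation}
The majorizing measures theorem states that, for bounded $T\subset\R^n$,
\begin{equation}\label{eq:MM}
\gamma_2(T,\|\cdot\|_2)\sim w(T).
\end{equation}
Bernstein's inequality \cite[Theorem 2.10]{BLM} states that if $Y_i$ are independent and $\sum_i\E|Y_i|^q\le\frac{q!}{2}v$ for all integers $q\ge2$, then
\begin{equation}\label{eq:bernstein}
\bP\Big(\Big|\sum_i(Y_i-\E Y_i)\Big|>\sqrt{2vu}+u\Big)\le2e^{-u},\qquad u\ge0.
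\end{equation}
The next result is \cite[Theorem 3.5]{Dir} for the metric $d_1(s,t)=a1_{\{s\ne t\}}$, which satisfies $\gamma_1(T,d_1)\lesssim a\log|T|$.

\begin{theorem}\label{thm:chaining}
Let $(T,\rho)$ be a finite metric space, $t_0\in T$ and $a>0$. Suppose that a process $(X_t)_{t\in T}$ satisfies $\bP(|X_s-X_t|>\sqrt u\,\rho(s,t)+au)\le2e^{-u}$ for all $s,t\in T$ and $u\ge0$. Then
$$\E\max_t|X_t-X_{t_0}|\lesssim\gamma_2(T,\rho)+a\log|T|.$$
Moreover, for $u\ge1$, with probability at least $1-e^{-u}$,
$$\max_t|X_t-X_{t_0}|\lesssim\gamma_2(T,\rho)+a\log|T|+\sqrt u\,\diam(T,\rho)+au.$$
\end{theorem}

By an \emph{$r$-net} of $S$ we mean a maximal subset $\cN\subset S$ whose points have mutual $p$-distances larger than $r$. It is finite, and each $x\in S$ satisfies $p(x,z)\le r$ for some $z\in\cN$. For $z\in\cN$ we put
$$S_z=\{x\in S\cup(-S): d(x,z)\le r\}.$$
The following lemma, proved in the appendix, splits $\Gamma_r(S)$ into two parts that correspond to the two terms in \eqref{eq:OR}.

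\begin{lemma}\label{lem:twoscale}
If $0<r\le1/4$ and $\cN$ is an $r$-net of $S$, then
$$\Gamma_r(S)\sim\sqrt r\,\gamma_2(\cN,\sqrt p)+\max_{z\in\cN}w(S_z).$$
\end{lemma}

\subsection{A sufficient condition}

We first count sign changes in a small cap. Each hyperplane is weighted according to its distance from the center.

\begin{lemma}\label{lem:localUpper}
Let $z\in\Sph^{n-1}$, $0<r\le1/4$, $T\subset\{x\in\Sph^{n-1}: d(x,z)\le r\}$ and $u\ge0$. With probability at least $1-2e^{-u}$,
$$F:=\sup_{x\in T}\big|\{i:\langle g_i,x\rangle\langle g_i,z\rangle\le0\}\big|\lesssim rm+r^{-2}w(T)^2+u.$$
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $z^\perp$. For $x\in T$ we have $\langle x,z\rangle\ge1/2$ and $\|Px\|_2\le\pi r$. Put $t_i=\langle g_i,z\rangle$, let $\Lambda$ be the diagonal matrix with entries $1/\max\{r,|t_i|\}$, and set
$$B=r^2\|\Lambda\|_F^2=\sum_{i=1}^m\min\{1,r^2/t_i^2\},\qquad H=\sup_{x\in T}\|\Lambda GPx\|_2.$$
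Suppose that $\langle g_i,x\rangle t_i\le0$. If $|t_i|\le r$, then the $i$-th summand of $B$ equals $1$. Otherwise, the identity $\langle g_i,x\rangle=\langle x,z\rangle t_i+\langle g_i,Px\rangle$ forces $|\langle g_i,Px\rangle|\ge|t_i|/2$, and so $|(\Lambda GPx)_i|\ge1/2$. Therefore
\begin{equation}\label{eq:FBH}
F\le B+4H^2.
\end{equation}
The summands of $B$ are independent, lie in $[0,1]$, and have mean at most
$$\frac1{\sqrt{2\pi}}\int_\R\min\{1,r^2/t^2\}\,dt\le2r.$$
Hence $\E e^B\le e^{(e-1)\E B}\le e^{4rm}$, and $B\le4rm+u$ with probability at least $1-e^{-u}$.

Now condition on $(t_i)$, which is independent of $GP$. Chevet's inequality \cite[Theorem 8.7.1]{Ver} yields
$$\E\big(H\,|\,(t_i)\big)\lesssim\|\Lambda\|\,w(PT)+\|\Lambda\|_F\sup_{x\in T}\|Px\|_2\le r^{-1}w(T)+\pi\sqrt B.$$
For fixed $\Lambda$, the variable $H$ is a $\pi$-Lipschitz function of $GP$ in the Frobenius norm. By Gaussian concentration, $H\lesssim r^{-1}w(T)+\sqrt B+\sqrt u$ with probability at least $1-e^{-u}$. Inserting both bounds in \eqref{eq:FBH} finishes the proof.
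\end{proof}

\begin{proposition}\label{prop:upper}
Let $0<r\le1/4$ and $m\ge r^{-3}\Gamma_r(S)^2$, and set $u=r^2m/D_r$. Then $\Delta(S)\lesssim r$ with probability at least $1-3e^{-u}$.
\end{proposition}

\begin{proof}
We may assume that $u\ge1$, as the claim is trivial otherwise. Note that $u\le rm$ and $uD\le r^2m$. Let $\cN$ be an $r$-net of $S$. By Lemma~\ref{lem:twoscale} and \eqref{eq:sudakov},
\begin{equation}\label{eq:three}
\gamma_2(\cN,\sqrt p)\lesssim r\sqrt m,\qquad\log|\cN|\lesssim rm,\qquad\max_{z\in\cN}w(S_z)^2\lesssim r^3m.
\end{equation}

We begin with the process $X_{(x,y)}=|Z_{x,y}|$ on $\cN\times\cN$. Given $(x,y)$ and $(x',y')$, pick signs $\sigma,\tau$ with $d(x,\sigma x')=p(x,x')$ and $d(y,\tau y')=p(y,y')$. By \eqref{eq:flip}, almost surely
$$|X_{(x,y)}-X_{(x',y')}|\le|Z_{x,y}-Z_{\sigma x',\tau y'}|=\frac1m\Big|\sum_{i=1}^m(Y_i-\E Y_i)\Big|,$$
where $Y_i$ is the indicator that $g_i^\perp$ separates $x$ and $y$, minus the indicator that it separates $\sigma x'$ and $\tau y'$. We have $|Y_i|\le1$. Moreover, $Y_i=0$ unless $g_i^\perp$ separates $x$ from $\sigma x'$ or $y$ from $\tau y'$, so $\bP(Y_i\ne0)\le p(x,x')+p(y,y')$. By \eqref{eq:bernstein}, Theorem~\ref{thm:chaining} applies with $a=1/m$ and
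$$\rho\big((x,y),(x',y')\big)=\sqrt{2/m}\,\Big(\sqrt{p(x,x')}+\sqrt{p(y,y')}\Big).$$
The product partitions $\mathcal A_{k-1}\times\mathcal A_{k-1}$ show that $\gamma_2(\cN\times\cN,\rho)\lesssim\gamma_2(\cN,\sqrt p)/\sqrt m$. Since $X_{(x,x)}=0$, we obtain with probability at least $1-e^{-u}$ that
\begin{equation}\label{eq:net}
\Delta(\cN\cup(-\cN))=\Delta(\cN)\lesssim\frac{\gamma_2(\cN,\sqrt p)}{\sqrt m}+\frac{\log|\cN|}m+\sqrt{\frac{uD}m}+\frac um\lesssim r.
\end{equation}

Next, apply Lemma~\ref{lem:localUpper} to each $S_z$, with $u+\log|\cN|$ in place of $u$. By \eqref{eq:three} and a union bound, with probability at least $1-2e^{-u}$ all of the resulting counts are $\lesssim rm$. For $x\in S$, choose $x'\in\cN\cup(-\cN)$ with $d(x,x')\le r$. Then $(x,x')$ or $(-x,-x')$ lies in $S_z\times\{z\}$ for some $z\in\cN$. The count in Lemma~\ref{lem:localUpper} is unchanged when both points are negated, so $\hat d(x,x')\lesssim r$. The triangle inequalities for $d$ and $\hat d$ now give, for all $x,y\in S$,
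$$|Z_{x,y}|\le|Z_{x',y'}|+\hat d(x,x')+\hat d(y,y')+2r.$$
Together with \eqref{eq:net}, this proves the claim.
\end{proof}

\subsection{A necessary condition}

We show that each of the two terms in Lemma~\ref{lem:twoscale} is an obstruction. A single pair of points already gives some information.

\begin{lemma}\label{lem:pair}
Let $C_*=4\cdot300^2$. If $m\ge C_*/D_\delta$ and $\bP(\Delta(S)\le\delta)>0.01$, then $\delta m\ge1$ and $D\le C_*\delta^2m$.
\end{lemma}

\begin{proof}
If $D\le\delta$, then $\delta m\ge C_*$ and both claims follow. Otherwise $mD\ge C_*$. Choose $x,y\in S$ with $p(x,y)\ge D/2$. The binomial variable $m\hat d(x,y)$ has variance $\sigma^2\ge mD/4\ge300^2$. By the Berry--Esseen theorem,
$$0.01<\bP(|Z_{x,y}|\le\delta)\le(\delta m+2)/\sigma.$$
Hence $\delta m\ge1$ and $\sigma\le300\,\delta m$. It follows that $mD\le4\sigma^2\le C_*\delta^2m^2$.
\end{proof}

The next lemma is a converse to Lemma~\ref{lem:localUpper}.

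\begin{lemma}\label{lem:localLower}
There are absolute constants $C,c>0$ such that the following holds. Let $z\in\Sph^{n-1}$ and $1/m\le r\le c$. Let $T\subset\{x\in\Sph^{n-1}: d(x,z)\le r\}$ be finite, with $w(T)\ge Cr^{3/2}\sqrt m$. Then, with probability at least $0.99$, some $x^*\in T$ satisfies $Z_{x^*,z}\ge3r$.
\end{lemma}

\begin{proof}
Let $P$ and $t_i$ be as in the proof of Lemma~\ref{lem:localUpper}. Put $L=12000$, $c=1/L$ and $k=\lceil8rm\rceil\le9rm$. Since $\bP(|t_i|\le s)\ge s/3$ for $0\le s\le1$, the number of indices with $|t_i|\le Lr$ is binomial with mean at least $4000rm\ge\max\{4000,2k\}$. By Chebyshev's inequality, there are at least $k$ such indices with probability at least $0.999$. Condition on a value of $(t_i)$ for which this happens, and let $I$ consist of $k$ of these indices.

The vectors $\xi_i=-\sign(t_i)Pg_i$, $i\in I$, are independent standard Gaussian vectors in $z^\perp$. Let $\bar\xi=\frac1k\sum_{i\in I}\xi_i$. Choose $x^*\in T$, as a function of $\bar\xi$ only, to maximize $\langle\bar\xi,x\rangle$, and call the maximum $\beta$. For $x\in T$ we have $\|Px\|_2\le\pi r$ and $0\le1-\langle x,z\rangle\le\pi r$. Hence $\sqrt k\,\beta$ has mean $w(PT)\ge w(T)-\pi r$ and, by the Gaussian Poincar\'e inequality, variance at most $\pi^2r^2$. So with probability at least $0.999$,
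\begin{equation}\label{eq:beta}
\beta\ge\frac{w(T)-104r}{\sqrt k}\ge\frac{C-104}{3}\,r,
\end{equation}
where we used $rm\ge1$ and $k\le 9rm$.

The family $(\xi_i-\bar\xi)_{i\in I}$ is independent of $\bar\xi$, and thus of $x^*$. Therefore
$$\E\sum_{i\in I}\langle\xi_i-\bar\xi,x^*\rangle^2\le\pi^2r^2k.$$
With probability at least $0.999$ this sum is at most $10^4r^2k$. In that case at least $k/2$ indices $i\in I$ satisfy $|\langle\xi_i-\bar\xi,x^*\rangle|\le150r$. For each of them,
$$\sign(t_i)\langle g_i,x^*\rangle=\langle x^*,z\rangle|t_i|-\langle\xi_i,x^*\rangle\le Lr+150r-\beta.$$
By \eqref{eq:beta}, the right hand side is negative if $C$ is large enough. Thus $\hat d(x^*,z)\ge k/(2m)\ge4r$, whereas $d(x^*,z)\le r$.
\end{proof}

To treat the net we need to pass from a Bernoulli process to a Gaussian one. For $A\subset\{0,1\}^m$ let $b(A)=\E\max_{a\in A}\sum_i\varepsilon_ia_i$, where the $\varepsilon_i$ are independent random signs. The following is a special case of the result of Talagrand mentioned in the introduction. A short proof is included in the appendix.

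\begin{lemma}\label{lem:bernoulli}
For every $A\subset\{0,1\}^m$ we have $\gamma_2(A,\|\cdot\|_2)\lesssim b(A)+\log|A|$.
\end{lemma}

\begin{proposition}\label{prop:netLower}
There is an absolute constant $K\ge2$ such that the following holds. If $m\ge C_*/D_\delta$ and $\bP(\Delta(S)\le\delta)>0.01$, then every $K\delta$-net $\cN$ of $S$ satisfies
$$\gamma_2(\cN,\sqrt p)\lesssim\delta\sqrt m.$$
\end{proposition}

\begin{proof}
Let $K\ge2$. None of the implied constants below depends on $K$, which is chosen at the end. By Lemma~\ref{lem:pair}, $\delta m\ge1$ and $\sqrt{mD}\lesssim\delta m$. Fix $z\in\cN$. Replacing points of $\cN$ by their negatives affects neither $p$ nor, almost surely, $\Delta(\cN)$. We may therefore assume that $d(x,z)=p(x,z)\le D$ for all $x\in\cN$.

The variable $Y=m\Delta(\cN)$ is the maximum of a finite, centered empirical process. Its summands are bounded by $1$ in absolute value and have variance $d(x,y)(1-d(x,y))\le D$. By \cite[Theorem 11.10]{BLM}, $\mathrm{Var}(Y)\le mD+2\E Y$. Since $\bP(Y\le\delta m)>0.01$, Chebyshev's inequality gives
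$$\E Y\le\delta m+10\sqrt{mD+2\E Y},\qquad\text{and hence}\qquad\E Y\lesssim\delta m.$$

For $x\in\cN$, let $a_x\in\{0,1\}^m$ indicate the hyperplanes that separate $x$ from $z$, and let $A=\{a_x: x\in\cN\}$. The coordinates of $a_x$ have mean $d(x,z)\le D\le1$. By symmetrization \cite[Lemma 6.3]{LT},
$$\E\,b(A)\le\E\max_{x\in\cN}\Big|\sum_i\varepsilon_i\big((a_x)_i-d(x,z)\big)\Big|+D\,\E\Big|\sum_i\varepsilon_i\Big|\le2\E Y+D\sqrt m\lesssim\delta m.$$
As $b(A)\ge0$, Markov's inequality shows that $b(A)\le100\,\E\,b(A)$ with probability at least $0.99$. Consequently, there is a realization of $G$ for which both $b(A)\lesssim\delta m$ and $\Delta(\cN)\le\delta$. We fix such a realization. For distinct $x,y\in\cN$ we have $p(x,y)>2\delta$, so
$$\|a_x-a_y\|_2^2=m\hat d(x,y)\ge m(p(x,y)-\delta)\ge mp(x,y)/2.$$
Lemma~\ref{lem:bernoulli} now implies that, for every $\cN'\subset\cN$,
\begin{equation}\label{eq:subsets}
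\sqrt m\,\gamma_2(\cN',\sqrt p)\lesssim\delta m+\log|\cN'|.
\end{equation}

Suppose that $|\cN|>e^{\delta m}$, and take $\cN'\subset\cN$ with $\lceil e^{\delta m}\rceil$ elements. Then $\delta m\le\log|\cN'|\le2\delta m$. By \eqref{eq:sudakov} and \eqref{eq:subsets},
$$\sqrt m\,\sqrt{K\delta}\,\sqrt{\delta m}\lesssim\delta m,$$
which is impossible when $K$ is a large enough absolute constant. For this $K$ we thus have $\log|\cN|\le\delta m$, and \eqref{eq:subsets} with $\cN'=\cN$ is the desired bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Note that $\Gamma_r(S)$ and $D_r$ are nondecreasing in $r$.

To prove (i), let $C'\ge4$ be at least the implied constant in Proposition~\ref{prop:upper}, and put $r=\delta/C'$. If $C_1\ge(C')^3$, then $m\ge r^{-3}\Gamma_r(S)^2$. Hence $\Delta(S)\le\delta$ except on an event of probability at most $\min\{1,3e^{-u}\}\le2e^{-u/2}$, where $u\ge(C')^{-2}\delta^2m/D_\delta$.

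It remains to check the last sentence of (i). If $D\ge\delta$, then $\Gamma_\delta(S)^2\ge\delta D$ and so $\delta^2m/D_\delta\ge C_1$. If $D<\delta$ and $m\ge C_0/D_\delta$, then $\delta^2m/D_\delta=\delta m\ge C_0$. It therefore suffices to take $C_1$ and $C_0\ge C_*$ large enough.

To prove (ii), assume that $m\ge C_0/D_\delta$ and $\bP(\Delta(S)\le\delta)>0.01$. Put $r=K\delta$, with $K$ from Proposition~\ref{prop:netLower}, and let $\cN$ be an $r$-net of $S$. By Lemma~\ref{lem:pair}, $r\ge1/m$. If $c_0$ is small enough, then $r\le\min\{c,1/4\}$, where $c$ and $C$ denote the constants of Lemma~\ref{lem:localLower}. We claim that
$$w(S_z)\le Cr^{3/2}\sqrt m\qquad\text{for all }z\in\cN.$$
Indeed, otherwise some finite $T\subset S_z$ has $w(T)\ge Cr^{3/2}\sqrt m$. Each point of $T$ belongs to $S$ up to sign, so Lemma~\ref{lem:localLower} and \eqref{eq:flip} would give $\Delta(S)\ge3r>\delta$ with probability at least $0.99$. This contradicts our assumption.

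Combining the claim with Proposition~\ref{prop:netLower} and Lemma~\ref{lem:twoscale}, we find
$$\Gamma_\delta(S)\le\Gamma_r(S)\lesssim\sqrt r\,\delta\sqrt m+r^{3/2}\sqrt m\lesssim\delta^{3/2}\sqrt m.$$
Thus $m>c_1\delta^{-3}\Gamma_\delta(S)^2$ for a small enough absolute constant $c_1$, which proves (ii). \qed

\begin{remark}
Let $n\ge2$ and let $S$ be a cap of radius $r\le1/4$ in $\Sph^{n-1}$. Volumetric covering estimates, Dudley's bound and \eqref{eq:sudakov} give $\Gamma_\delta(S)\sim\sqrt n\min\{r,\sqrt{\delta r}\}$. The threshold in Theorem~\ref{thm:main} is then of order $n\min\{r^2\delta^{-3},r\delta^{-2}\}$. It is of order $\delta^{-2}w(S)^2$ for caps of constant radius, and of order $\delta^{-3}w(S)^2$ for caps of radius at most $\delta$.
\end{remark}

\section{Arbitrary binary embeddings}

An embedding of a small cap must send it into a small Hamming ball. Counting the points of this ball gives Theorem~\ref{thm:binary} up to a factor $\log(1/\delta)$. To avoid this loss, we show that a small fixed set of coordinates already distinguishes exponentially many points.

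\subsection{Proof of Theorem~\ref{thm:binary}}

Put $r=100\delta\le1/20$, $\theta=\pi r$ and $k=\lfloor(W/2\theta)^2\rfloor$, so that $k\sim\delta^{-2}W^2$. In $\R^{k+1}$, define
$$z=e_{k+1},\qquad x_u=\big(k^{-1/2}\sin(\theta)\,u,\ \cos\theta\big)\quad\text{for }u\in\{-1,1\}^k,$$
and let $S$ consist of $z$ and all the points $x_u$. Then $w_*(S)\le1+\theta\sqrt k\le W$ and $d(x_u,z)=r$. Moreover, $d(x_u,x_v)=\frac2\pi\arcsin(\sqrt{d_H(u,v)}\sin\theta)$. Since $\arcsin$ is convex on $[0,1]$ and $\sin\theta\ge0.995\,\theta$,
\begin{equation}\label{eq:cube}
1.99\,r\sqrt{d_H(u,v)}\le d(x_u,x_v)\le2r\sqrt{d_H(u,v)}.
\end{equation}

Let $f:S\to\{-1,1\}^m$ be a $\delta$-binary embedding. Put $A_u=\{i: f(x_u)_i\ne f(z)_i\}$, and write $\nu(A)=|A|/m$. The embedding property gives
\begin{equation}\label{eq:sets}
|\nu(A_u)-r|\le0.01r,\qquad|\nu(A_u\triangle A_v)-d(x_u,x_v)|\le0.01r.
\end{equation}
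Together with \eqref{eq:cube}, this yields
\begin{equation}\label{eq:overlap}
\nu(A_u\cap A_v)=\tfrac12\big(\nu(A_u)+\nu(A_v)-\nu(A_u\triangle A_v)\big)\ge r\big(0.985-\sqrt{d_H(u,v)}\big).
\end{equation}

Let $v$ be uniformly distributed on $\{-1,1\}^k$, and set
$$\mu_i=\bP(i\in A_v),\qquad J=\{i:\mu_i\ge1/20\}.$$
Since $\sum_i\mu_i\le1.01rm$, we have $|J|\le21rm$. Fix $u$ and average \eqref{eq:overlap} over $v$. Using $\E\sqrt{d_H(u,v)}\le1/\sqrt2$, we get
$$0.277r\le\frac1m\sum_{i\in A_u}\mu_i\le\nu(A_u\cap J)+\frac{1.01r}{20}.$$
Thus $\nu(A_u\cap J)\ge0.22r$ for every $u$.

Partition $\{-1,1\}^k$ into at most $2^{|J|}$ classes according to the value of $A_u\cap J$. If $u$ and $u'$ belong to the same class $U$, then
$$\nu(A_u\triangle A_{u'})\le2.02r-0.44r=1.58r.$$
By \eqref{eq:sets} and \eqref{eq:cube}, it follows that $d_H(u,u')\le(1.59/1.99)^2<2/3$. Hence the function $\phi(v)=\min_{u\in U}d_H(v,u)$ vanishes on $U$ and exceeds $1/3$ on $-U$. On one of these two sets, $\phi$ deviates from its mean by at least $1/6$ in a fixed direction. Changing one coordinate changes $\phi$ by at most $1/k$, so the bounded differences inequality \cite[Theorem 6.2]{BLM} gives
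$$2^{-k}|U|=2^{-k}|{-U}|\le e^{-k/18}.$$
The classes cover the cube, so $2^{|J|}\ge e^{k/18}$. We conclude that $21rm\ge|J|\ge k/18$, and therefore $m\gtrsim k/\delta\gtrsim\delta^{-3}W^2$. \qed

\subsection{Proof of Theorem~\ref{thm:PV}}

Since $\mbin\le\mhyp$, it is enough to prove upper bounds for $\mhyp$ and lower bounds for $\mbin$.

\medskip\noindent\emph{The upper estimate.} Since $w_*(S)\ge\sqrt{2/\pi}$, Corollary~\ref{cor:universal} shows that $\mhyp(S,\delta)\lesssim\delta^{-3}w_*(S)^2$. This proves the estimate for $\alpha\ge3$. For $\alpha<3$ it fails by Theorem~\ref{thm:binary} with $W=2$ and $\delta\to0$.

\medskip\noindent\emph{The lower estimate for $\alpha<3$.} By monotonicity in $\alpha$ we may assume that $2\le\alpha<3$. Put
$$M=\sup_{0<\delta<1}\delta^\alpha\mbin(S,\delta)\ge1,$$
which we may assume to be finite. Let $N_j$ be the least number of closed $d$-balls of radius $2^{-j}$, centered in $S$, that cover $S$. Thus $N_0=1$.

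Fix $j\ge1$, put $\varepsilon=2^{-j}$, and take an $(\varepsilon/2)$-binary embedding $f$ of $S$ with $m\le8M\varepsilon^{-\alpha}$. For $z\in S$, consider a maximal subset of $\{x\in S: d(x,z)\le2\varepsilon\}$ with mutual distances larger than $\varepsilon$. The map $f$ sends it injectively into the Hamming ball of radius $\lambda=\min\{1,3\varepsilon\}$ around $f(z)$. This ball has at most $(e/\lambda)^{\lambda m}$ points. Therefore
$$\log N_j-\log N_{j-1}\le3\varepsilon m\log(e/\varepsilon)\lesssim Mj2^{(\alpha-1)j}.$$
Summing these inequalities gives $\log N_j\lesssim Mj2^{(\alpha-1)j}$. By Dudley's bound,
$$w_*(S)\le1+2w(S)\lesssim1+\sum_{j\ge1}2^{-j}\sqrt{\log N_j}\lesssim\sqrt M\sum_{j\ge1}\sqrt j\,2^{-(3-\alpha)j/2},$$
and the last series converges.

\medskip\noindent\emph{Failure of the lower estimate for $\alpha\ge3$.} For $L\ge1$, put $\beta_L^2=\sum_{j=1}^L4^{-j}\in[\frac14,\frac13]$ and
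$$S^{(L)}=\big\{\beta_L^{-1}(2^{-j}u_j)_{j=1}^L:\ u_j\in\Sph^{4^j-1}\big\}.$$
This is a subset of a unit sphere. Each block contributes at least an absolute constant to the width, so $w_*(S^{(L)})\gtrsim L$. We will show that $\mhyp(S^{(L)},\delta)\lesssim\delta^{-3}$ for all $L$ and $0<\delta<1$.

For $i\ge1$ and $j\le\min\{i,L\}$, approximate $u_j$ within $4^{j-i}$ by a point from a set of size at most $(3\cdot4^{i-j})^{4^j}$. Replace the remaining $u_j$ by fixed unit vectors. This shows that, for an absolute constant $C$,
$$\log N(S^{(L)};C2^{-i})\lesssim\sum_{j\le\min\{i,L\}}4^j(i-j+1).$$
Dudley's bound for the metric $\sqrt d$ then gives
$$\gamma_2(S^{(L)},\sqrt d)\lesssim\sum_{j=1}^L\sum_{i\ge j}2^{-i/2}\,2^j\sqrt{i-j+1}\lesssim2^{L/2}.$$
Hence $\Gamma_\delta(S^{(L)})^2\lesssim\delta2^L$ for all $L$ and $\delta$.

Given $L$ and $\delta$, put $l=\min\{L,\lceil\log_2(4/\delta)\rceil\}$. Then $\Gamma_{\delta/2}(S^{(l)})\lesssim1$. By Theorem~\ref{thm:main}(i), some matrix with $m\lesssim\delta^{-3}$ rows induces a $(\delta/2)$-uniform tessellation of $S^{(l)}$. Pad its rows with zeros. Setting the blocks $j>l$ of a point of $S^{(L)}$ to zero and normalizing produces a point of $S^{(l)}$. This operation moves the point by at most $\delta/4$ in the distance $d$ and does not change its sign vector. The padded matrix therefore induces a $\delta$-uniform tessellation of $S^{(L)}$. Letting $L\to\infty$ completes the proof. \qed

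\appendix

\section{Two auxiliary estimates}

\begin{proof}[Proof of Lemma~\ref{lem:twoscale}]
On $\cN$ we have $\rho_r=\sqrt{rp}$. On $S_z$ we have $p=d\le2r$, so that $\rho_r\sim\|\cdot\|_2$ there. Changing signs of points preserves $\rho_r$ and maps $S_z$ into $S$. By monotonicity and \eqref{eq:MM}, both terms on the right hand side are $\lesssim\Gamma_r(S)$.

For the converse, partition $S$ into sets $V_z$, $z\in\cN$, such that $p(x,z)\le r$ for $x\in V_z$. Changing signs maps $V_z$ into $S_z$, so $\gamma_2(V_z,\rho_r)\lesssim w(S_z)$. This settles the case $|\cN|=1$.

Otherwise, let $k_0\ge0$ be the least integer with $2^{2^{k_0}}\ge|\cN|$, so that $2^{k_0}\lesssim\log|\cN|$. Choose admissible sequences $(\mathcal A_k)$ for $\cN$ and $(\mathcal B_k^z)$ for $V_z$ that are optimal for $\rho_r$ up to a factor $2$. Define partitions of $S$ by
$$\mathcal C_k=\Big\{\bigcup_{z\in A}V_z: A\in\mathcal A_k\Big\}\quad(k\le k_0),\qquad\mathcal C_k=\bigcup_{z\in\cN}\mathcal B_{k-1}^z\quad(k>k_0).$$
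This sequence is increasing. It is admissible because $|\cN|2^{2^{k-1}}\le2^{2^k}$ for $k>k_0$. The $\rho_r$-diameter of $\bigcup_{z\in A}V_z$ exceeds that of $A$ by at most $2r$. Therefore
$$\Gamma_r(S)\lesssim\gamma_2(\cN,\rho_r)+r\sqrt{\log|\cN|}+\max_{z\in\cN}\gamma_2(V_z,\rho_r).$$
By \eqref{eq:sudakov}, the middle term is at most a constant times the first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bernoulli}]
Let $\xi_1,\ldots,\xi_m$ be independent standard Gaussian variables. For $L>0$, write $\xi_i=\xi_i'+\xi_i''$ with $\xi_i'=\xi_i1_{\{|\xi_i|\le L\}}$. Both parts are symmetric. Conditioning on $(|\xi_i'|)$ and using the contraction principle, we get
$$\E\max_{a\in A}\sum_i\xi_i'a_i\le L\,b(A).$$
Put $\sigma_L^2=2\E(e^{|\xi_1|}1_{\{|\xi_1|>L\}})$. Then $\E|\xi_i''|^q\le\frac{q!}2\sigma_L^2$ for all integers $q\ge2$. For $a,a'\in A$ we have $|a_i-a_i'|\in\{0,1\}$, so \eqref{eq:bernstein} applies to the variables $\xi_i''(a_i-a_i')$ with $v=\sigma_L^2\|a-a'\|_2^2$. By Theorem~\ref{thm:chaining},
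$$\E\max_{a\in A}\sum_i\xi_i''a_i\lesssim\sigma_L\,\gamma_2(A,\|\cdot\|_2)+\log|A|.$$
Adding the two bounds and using \eqref{eq:MM}, we obtain
$$\gamma_2(A,\|\cdot\|_2)\le C\big(L\,b(A)+\sigma_L\,\gamma_2(A,\|\cdot\|_2)+\log|A|\big),$$
with $C$ independent of $L$. Since $\sigma_L\to0$ as $L\to\infty$, we can fix an absolute constant $L$ with $C\sigma_L\le1/2$ and absorb the middle term.
\end{proof}

\end{document}
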